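\documentclass[leqno]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rk}[thm]{Remark}
\newtheorem{constr}[thm]{Construction}

\newcommand{\cW}{\mathcal W}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\dc}{\delta_\square}
\newcommand{\Om}{\Omega}
\newcommand{\e}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\core}{\operatorname{core}}

\begin{document}
\title{Isometry Group of the Graphon Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the isometries of the space of dense graph limits, i.e., of the space of graphons taken up to weak isomorphism and equipped with the cut distance. We prove that \emph{its only isometries are the identity and the complementation $W\mapsto1-W$}. We also show that the space of integrable $[0,1]$-valued graphons over $\sigma$-finite measure spaces has no isometries except the identity.
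\end{abstract}

\section*{Introduction}
The cut distance between graphs was defined by Borgs, Chayes, Lov\'asz, S\'os, and Vesztergombi~\cite{BCLSV} by means of the cut norm of Frieze and Kannan~\cite{FK}. The completion of the set of finite graphs in this distance is the graphon space $\cW$, which is compact by a theorem of Lov\'asz and Szegedy~\cite{LS}. To treat sparse graphs, Borgs, Chayes, Cohn, and Holden~\cite{BCCH} extended the distance to integrable graphons over $\sigma$-finite measure spaces. The $[0,1]$-valued ones form a larger, unbounded space $\cW_\infty$. The definitions are recalled in Section~\ref{sec:prelim}.

Exchanging edges and non-edges is an isometry of $\cW$. Are there any others? For two related kinds of spaces the answers are known, and they differ. The Gromov--Hausdorff space has no nontrivial isometries: this is a theorem of Lowther, whose complete proof is due to Ivanov and Tuzhilin~\cite{IT}. Wasserstein spaces, in contrast, can have isometries that are not induced by the base space. Such isometries were found by Kloeckner~\cite{K} over Euclidean spaces, and by Geh\'er, Titkos, and Virosztek~\cite{GTV} over a segment. In the theory of graph limits, the symmetries of an individual graphon have been studied~\cite{LSaut}, but we know of no earlier description of the isometries of $\cW$ or $\cW_\infty$. We obtain the following one.

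\begin{mainthm}
\textup{(1)} Every distance-preserving mapping of $\cW$ into itself is either the identity or the complementation $W\mapsto1-W$.

\textup{(2)} Every distance-preserving mapping of $\cW_\infty$ onto itself is the identity.
\end{mainthm}

It follows that a transformation of large finite graphs which almost preserves the cut distance is uniformly close to the identity or to the complementation, see Corollary~\ref{cor:finite}.

The proof rests on the self-similarity of $\cW$. We first recognize the constant graphons and the cliques by their distances to other points. Adding isolated vertices then gives invariant homothetic copies of $\cW$ inside $\cW$, and the Peter--Weyl theorem shows that every isometry of such a copy fixing $0$ extends to the whole space. So, when we study the image of a graphon, we may assume that most of its vertices are isolated. These spare vertices allow us to recover the degree distribution from the metric, and then the adjacency relation of a weighted graph in general position. To locate the point $0$ in $\cW_\infty$ we use the triangle criterion by which the one-point space is detected in~\cite{IT}.

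\section{Definitions and Preliminary Results}\label{sec:prelim}
All measure spaces are standard Borel and $\sigma$-finite, and all sets and functions are measurable. The measure of a set $A$ is written as $|A|$. Relations between sets or functions are understood up to null sets. An \emph{isometry} is a distance-preserving bijection.

\subsection{Graphons and Cut Distance}
For an integrable symmetric function $D\colon\Om\times\Om\to\mathbb R$ put
\begin{gather*}
D[A,B]=\int_{A\times B}D,\qquad D[x,B]=\int_BD(x,y)\,dy,\\
d_D(x)=D[x,\Om],\qquad t(D)=D[\Om,\Om],\qquad \|D\|_\square=\sup_{A,B\subset\Om}\bigl|D[A,B]\bigr|.
\end{gather*}
Such a function with values in $[0,1]$ is a \emph{graphon}. For a graphon $W$ we call $d_W$ the \emph{degree} and $t(W)$ the \emph{density}. A graphon of constant degree is \emph{regular}.

Let $U$ and $W$ be graphons on spaces $\Om$ and $\Om'$ of equal measure. A \emph{coupling} is a measure on $\Om\times\Om'$ whose marginals are the given measures. Given a coupling, we regard $U$ and $W$ as graphons on $\Om\times\Om'$ by means of the projections. The \emph{cut distance} $\dc(U,W)$ is the infimum of $\|U-W\|_\square$ over all couplings. Graphons at distance zero are identified. The graphons on probability spaces form the space $\cW$. Each of them has a representative on $[0,1]$. A finite simple graph defines a point of $\cW$, namely, its adjacency matrix with the uniform measure on the vertices.

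\begin{thm}\label{thm:known}
\textup{(1)} The metric space $\cW$ is compact, and finite simple graphs are dense in it, see~\textup{\cite{LS,L}}.

\textup{(2)} For graphons on probability spaces the infimum defining $\dc$ is attained, see~\textup{\cite[Lemma~2.6]{BR}} and~\textup{\cite{J1}}.

\textup{(3)} For bounded $D$ on a probability space the supremum defining $\|D\|_\square$ is attained, see~\textup{\cite[Section~8.2]{L}}.
\end{thm}

By Item~(2), two representatives of a point of $\cW$ coincide in some coupling. In particular, they have the same degree distribution and the same value of $\int W^2$.

If the measures of $\Om$ and $\Om'$ differ, one first extends the graphons by zero to larger spaces of equal, possibly infinite, measure.

\begin{prop}[\cite{BCCH}, see also {\cite[Section~2.4]{J2}}]\label{prop:ext}
The value $\dc(U,W)$ does not depend on the extensions by zero, and $\dc$ is a pseudometric on all graphons. Each graphon is at distance zero from a graphon on $[0,\infty)$.
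\end{prop}

The resulting metric space is $\cW_\infty$, and $\cW$ is its subspace. For $Z\in\cW$ and $a>0$, let $\iota_aZ\in\cW_\infty$ be obtained from $Z$ by multiplying the measure by $a$. By Proposition~\ref{prop:ext},
\begin{equation}\label{eq:scale}
\dc(\iota_aZ,\iota_aY)=a^2\dc(Z,Y).
\end{equation}
If $a\le1$, then $\iota_aZ\in\cW$, because we can add a set of isolated vertices of measure $1-a$.

We identify a number $q\in[0,1]$ with the constant graphon in $\cW$. The graphons $K_a=\iota_a1$ are called \emph{cliques}. The complementation $\kappa W=1-W$ is an isometry of $\cW$, and the graphons $\kappa K_a$, $a\le1$, are called \emph{cocliques}.

\subsection{Cut Order}
Clearly, $\dc(U,W)\ge|t(W)-t(U)|$ and $\dc(0,W)=t(W)$. Write
$$
U\preceq W\quad\text{if}\quad\dc(U,W)=t(W)-t(U).
$$
An isometry fixing $0$ preserves both $t$ and $\preceq$. The pointwise inequality $U\le W$ implies $U\preceq W$. However, where the degrees agree, the relation $\preceq$ forces the \emph{opposite} pointwise inequality.

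\begin{prop}\label{prop:order}
Let $U$ and $W$ be graphons on the same space $\Om$, and let $D=W-U$. Then $\|D\|_\square=t(D)$ if and only if
\begin{equation}\label{eq:cross}
D[A,B]\le D[A,\Om]+D[\Om,B]\quad\text{for all }A,B\subset\Om.
\end{equation}
In this case $U\preceq W$ and $d_U\le d_W$, and, if $d_U=d_W$ on a set $J$, then $W\le U$ on $J\times J$. Conversely, if $U,W\in\cW$ and $U\preceq W$, then~\eqref{eq:cross} holds in some coupling.
\end{prop}

\begin{proof}
Inequality~\eqref{eq:cross} says that $D$ has nonnegative integral over $(A\times\Om)\cup(\Om\times B)$. Passing to the complement of this set, we see that~\eqref{eq:cross} is equivalent to the condition $D[S,T]\le t(D)$ for all $S,T$. So it follows from $\|D\|_\square=t(D)$.

Assume~\eqref{eq:cross}. Taking $B=\emptyset$ gives $d_D\ge0$. Hence $D[S,T]=D[S,\Om]-D[S,\Om\setminus T]\ge-t(D)$, so $\|D\|_\square=t(D)$ and $U\preceq W$. If $d_D=0$ on $J$, then $D[A,B]\le0$ for all $A,B\subset J$, and thus $D\le0$ on $J\times J$. The last statement follows from Theorem~\ref{thm:known}(2).
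\end{proof}

\begin{cor}\label{cor:compare}
Let $U$ and $W$ be graphons on $\Om=J\sqcup R$. Suppose that $d_U=d_W$ on $J$, that $W\le U$ on $J\times J$, and that $2d_U(y)\le W[y,R]$ for $y\in R$. Then $U\preceq W$. In particular, $2d_U\le d_W$ implies $U\preceq W$.
\end{cor}

\begin{proof}
Put $D=W-U$, $A'=A\cap R$, and $B'=B\cap R$. On $R$ we have $d_D(y)\ge W[y,J]+\frac12W[y,R]$. Therefore,
\begin{align*}
D[A,B]&\le W[A',J]+W[J,B']+W[A',B']\\
&\le W[A',J]+\tfrac12W[A',R]+W[J,B']+\tfrac12W[R,B']\le D[A,\Om]+D[\Om,B].\qedhere
\end{align*}
\end{proof}

\begin{prop}\label{prop:below}
For each $a>0$ we have $\iota_a\cW=\{X\in\cW_\infty:X\preceq K_a\}$.
\end{prop}

\begin{proof}
One inclusion holds because $\iota_aZ\le K_a$ pointwise. Let $X\preceq K_a$ and $\e>0$. Choose a coupling in which $D=K_a-X$ satisfies $\|D\|_\square\le t(D)+\e$. Here $K_a$ is the indicator of a set $C\times C$ with $|C|=a$. The inequality $D[C,\Om]\le t(D)+\e$ means that $\int_{\Om\setminus C}d_X\le\e$.

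If $|\{d_X>0\}|>a$, then $|\{d_X>\eta\}|>a+\eta$ for some $\eta>0$, and this integral is at least $\eta^2$ in every coupling. Since $\e$ is arbitrary, we conclude that $|\{d_X>0\}|\le a$, i.e., $X\in\iota_a\cW$.
\end{proof}

\section{Isometries of Compact Spaces}
A distance-preserving mapping of a compact metric space into itself is surjective~\cite[Theorem~1.6.14]{BBI}. By the Arzel\`a--Ascoli theorem, the isometries of such a space form a compact group with respect to the uniform distance. We need the following form of the standard rigidity of representations of compact groups.

\begin{prop}\label{prop:haar}
Let $\Gamma$ be a compact group, and let $\theta_a\colon\Gamma\to\Gamma$, $0<a\le1$, be homomorphisms such that $\theta_a(f)$ is continuous in $(a,f)$ and $\theta_1$ is the identity. Then every $\theta_a$ is surjective.
\end{prop}

\begin{proof}
Let $\mu$ be the Haar probability measure, and let $\pi$ be a nontrivial irreducible unitary representation of $\Gamma$. The matrix
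$$
P_a=\int_\Gamma\pi\bigl(\theta_a(f)\bigr)\,d\mu(f)
$$
is the orthogonal projection onto the invariant vectors of $\pi\circ\theta_a$. Its trace is an integer that depends continuously on $a$, and $P_1=0$. Hence $P_a=0$ for all $a$.

Thus, every matrix coefficient has the same integral with respect to $\mu$ and to $(\theta_a)_*\mu$. By the Peter--Weyl theorem, the matrix coefficients span a dense subspace of $C(\Gamma)$, so the two measures coincide. The closed set $\theta_a(\Gamma)$ therefore has full Haar measure and equals $\Gamma$.
\end{proof}

\section{Invariant Points and Subspaces in $\cW$}
Until Subsection~\ref{sec:infty}, all graphons are defined on probability spaces.

\subsection{Invariance of Constants and Cliques}
We start with the most distant pairs of graphons of given densities. Call a graphon $W$ \emph{negative} if it is regular and $\iint W(x,y)\psi(x)\psi(y)\,dx\,dy\le0$ for every bounded $\psi$ with zero mean.

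\begin{lem}\label{lem:far}
Let $t(U)=p\ge q=t(W)$.
\begin{enumerate}
\item We have $\dc(U,W)\le p(1-q)$. Equality holds if $U$ is a clique and $W$ is constant.
\item If $0<q<p<1$ and $\dc(U,W)=p(1-q)$, then either $W$ is a coclique, or $U$ is a clique and $W$ is negative.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Take the product measure as a coupling, and write $U-W=U(1-W)-W(1-U)$. The two products are nonnegative, and their integrals are $p(1-q)$ and $q(1-p)\le p(1-q)$. This proves the bound. If $U$ is the indicator of $C\times C$ and $W=q$, then $(U-W)[C,C]=p(1-q)$ in every coupling.

(2) Now $q(1-p)<p(1-q)$. So, in the product coupling there are sets $A$ and $B$ with $(U-W)[A,B]=p(1-q)$. It follows that
$$
U(1-W)=0\ \text{ outside }A\times B,\qquad W(1-U)=0\ \text{ on }A\times B.
$$
Put $S=\{d_U>0\}$ and $T=\{d_W<1\}$, considered as subsets of the two factors. Integrating the first equality in one argument, we get $d_U(x)\bigl(1-d_W(y)\bigr)=0$ for $(x,y)\notin A$. Thus $S\times T\subset A$, and similarly $S\times T\subset B$. The second equality now gives
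$$
(1-U)[S,S]\cdot W[T,T]=0.
$$
If the second factor vanishes, then $W$ is a coclique. Otherwise $U=K_a$, where $a=\sqrt p$.

In the latter case let $W$ be defined on $\Om$, and take any $\varphi\colon\Om\to[0,1]$ with mean $a$. Pull $W$ back to $\Om\times[0,1]$, and represent $U$ by the indicator of $C\times C$, where $C=\{(y,s):s\le\varphi(y)\}$. The positive and negative parts of $U-W$ have integrals $p-w$ and $q-w$, where $w=\iint W(x,y)\varphi(x)\varphi(y)\,dx\,dy$. Hence $p(1-q)\le p-w$, i.e., $w\le a^2q$. Substitute $\varphi=a+\e\psi$, where $\psi$ is bounded and has zero mean. For all small $\e$ of either sign we get
$$
2a\e\int d_W\psi+\e^2\iint W(x,y)\psi(x)\psi(y)\,dx\,dy\le0.
$$
So the first integral is zero and the second is nonpositive. Since $\psi$ is arbitrary, $W$ is negative.
\end{proof}

By Item~(1), $\{0,1\}$ is the only pair of points of $\cW$ at distance $1$. Therefore, for any isometry $f$ of $\cW$, either $f$ or $\kappa f$ fixes $0$. Denote by $\Gamma$ the compact group of isometries of $\cW$ fixing $0$. We have to show that $\Gamma$ is trivial. Its elements preserve $t$ and $\preceq$, and $\kappa\Gamma\kappa=\Gamma$.

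\begin{thm}\label{thm:constants}
Every $f\in\Gamma$ fixes all constants and all cliques in $\cW$.
\end{thm}

\begin{proof}
The points $0$ and $1$ are fixed. Let $0<q<p<1$, and put $W=f(q)$ and $U=f(K_{\sqrt p})$. Then $\dc(U,W)=p(1-q)$. By Lemma~\ref{lem:far}, $W$ is negative or is a coclique. The same holds for $\kappa W$, which is the image of the constant $1-q$ under $\kappa f\kappa$.

A coclique with density in $(0,1)$ is not regular, and its complement is neither regular nor a coclique. Consequently, both $W$ and $1-W$ are negative. Then $W-q$ has zero degree, and its quadratic form vanishes on the bounded functions with zero mean. So this form vanishes on all bounded functions, and $W=q$ by polarization.

Since $q$ is not a coclique, Lemma~\ref{lem:far} now shows that $U$ is a clique. Its density is $p$, so $U=K_{\sqrt p}$.
\end{proof}

\subsection{Invariance of $\iota_a\cW$ and Extension of Isometries}
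Let $0<a\le1$. By Theorem~\ref{thm:constants} and Proposition~\ref{prop:below}, each $f\in\Gamma$ maps $\iota_a\cW$ onto itself. In view of~\eqref{eq:scale}, the formula
$$
f\circ\iota_a=\iota_a\circ\theta_a(f)
$$
defines a homomorphism $\theta_a\colon\Gamma\to\Gamma$.

\begin{cor}\label{cor:test}
Let $q\in[0,1]$, and let $M\subset\Om$ have measure $m<1$. The graphon $V$ that equals $q$ on $(\Om\setminus M)^2$ and $1$ elsewhere is fixed by $\Gamma$.
\end{cor}

\begin{proof}
If $Z$ is fixed by all of $\Gamma$, then so are $\iota_aZ$ and $\kappa Z$. Now use the equality $V=\kappa\,\iota_{1-m}(1-q)$.
\end{proof}

\begin{thm}\label{thm:lift}
For every $g\in\Gamma$ and every $a\in(0,1]$ there is $f\in\Gamma$ such that $f\circ\iota_a=\iota_a\circ g$.
\end{thm}

\begin{proof}
If $Z$ is defined on $\Om$, then $\iota_aZ$ is represented on $\Om\times[0,1]$ by the pull-back of $Z$ multiplied by the indicator of $(\Om\times[0,a])^2$. Hence $\dc(\iota_aZ,\iota_bZ)\le|a^2-b^2|$ for $a,b\in(0,1]$. For $f,f'\in\Gamma$ it follows that
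\begin{align*}
a^2\dc\bigl(\theta_a(f)Z,\theta_b(f')Z\bigr)&=\dc\bigl(f\iota_aZ,\iota_a\theta_b(f')Z\bigr)\\
&\le\dc(f\iota_bZ,f'\iota_bZ)+2|a^2-b^2|.
\end{align*}
Taking the supremum over $Z$, we see that $\theta_a(f)$ is continuous in $(a,f)$. By Proposition~\ref{prop:haar}, $\theta_a$ is surjective.
\end{proof}

\section{Invariance of the Degree Distribution}
Put $F_Z(s)=|\{d_Z>s\}|$. We recover this function by comparing $\iota_aZ$, for small $a$, with the graphons from Corollary~\ref{cor:test}.

\begin{lem}\label{lem:degree}
Let $g\in\Gamma$, $Z\in\cW$, and $0<s<1$. If $F_Z(s)\le s$, then $F_{gZ}(s)=F_Z(s)$.
\end{lem}

\begin{proof}
Put $r=F_Z(s)$, take $0<a\le1/4$, and set
$$
m=ar,\qquad q=\frac{a(s-r)}{1-2a}\in[0,1].
$$
Represent $U=\iota_aZ$ on a probability space $\Om$ so that it vanishes outside $J\times J$, where $|J|=a$. The set $M=\{d_U>as\}\subset J$ has measure $m$. Let $V$ be the graphon from Corollary~\ref{cor:test} for these $M$ and $q$.

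We claim that $U\preceq V$. Put $D=V-U$. On $M$ we have $d_D\ge1-a\ge a$. Since $as=m+q(1-2a)$, on $J\setminus M$ we have
$$
d_D\ge m+q(1-m)-as=q(2a-m)\ge qa.
$$
Therefore, for $A,B\subset J$,
$$
D[A,B]\le V[A,B]\le a|A\cap M|+a|B\cap M|+qa|A\setminus M|\le D[A,\Om]+D[\Om,B].
$$
Adding subsets of $\Om\setminus J$ to $A$ and $B$ enlarges $(A\times\Om)\cup(\Om\times B)$ only outside $J\times J$, where $D\ge0$. So~\eqref{eq:cross} holds for all $A$ and $B$, which proves the claim.

Choose $f$ as in Theorem~\ref{thm:lift}. It fixes $V$, and hence $\iota_a(gZ)\preceq V$. Outside a set of measure $m$, the degree of $V$ is at most $m+q$. By Proposition~\ref{prop:order}, the same is true for $\iota_a(gZ)$. Dividing the degrees and the measures by $a$, we get
$$
F_{gZ}\Bigl(r+\frac{s-r}{1-2a}\Bigr)\le r.
$$
Let $a\to0$. Since $F_{gZ}$ is right-continuous, $F_{gZ}(s)\le F_Z(s)\le s$. The same argument for $g^{-1}$ and $gZ$ gives $F_Z(s)\le F_{gZ}(s)$.
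\end{proof}

\begin{thm}\label{thm:degree}
For all $g\in\Gamma$ and $Z\in\cW$ the graphons $Z$ and $gZ$ have the same degree distribution.
\end{thm}

\begin{proof}
Let $0<s<1$. If $F_Z(s)\le s$, then Lemma~\ref{lem:degree} applies. Otherwise,
$$
F_{\kappa Z}(1-s)=|\{d_Z<s\}|\le1-F_Z(s)<1-s,
$$
and the same lemma for $\kappa g\kappa$, $\kappa Z$, and $1-s$ gives $|\{d_{gZ}<s\}|=|\{d_Z<s\}|$. Thus, $F_{gZ}(s)=F_Z(s)$ whenever $s$ is not an atom of either distribution. So the distributions coincide.
\end{proof}

\section{Invariance of the Family of Block Graphons}\label{sec:block}
Fix positive numbers $\alpha_1,\dots,\alpha_k$ with sum $1$, and pairwise distinct $s_1,\dots,s_k\in(0,1]$. Let $\cX\subset\cW$ consist of the graphons $Z$ such that $\Om_i=\{d_Z=s_i\}$ has measure $\alpha_i$ for each $i$. By Theorem~\ref{thm:degree}, the set $\cX$ is $\Gamma$-invariant. We call $Z\in\cX$ a \emph{block graphon} if on each block $\Om_i\times\Om_j$ it is identically $0$ or identically $1$. In this section we prove that $\Gamma$ permutes the block graphons.

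\subsection{Colored Graphons and Their Supports}
A \emph{colored graphon} is a graphon $Y$ together with a partition of its space into sets $\Om_1,\dots,\Om_k$ of measures $\alpha_1,\dots,\alpha_k$. Its \emph{support} is the finite set
$$
\supp Y=\bigl\{(i,j):Y[\Om_i,\Om_j]>0\bigr\}.
$$
A coupling of colored graphons $Y$ and $Y'$ \emph{preserves colors} if it is concentrated on $\bigcup_i\Om_i\times\Om'_i$. Write $Y\sqsubseteq Y'$ if $Y\le Y'$ in some color-preserving coupling. This relation is a preorder, because two couplings can be glued along a common marginal.

Let $\cP$ be the family of colored graphons with $d_Y\le s_i$ on $\Om_i$ for all $i$. We identify $Y$ and $Y'$ if $Y\sqsubseteq Y'\sqsubseteq Y$. Then $\cP$ is a partially ordered set with least element $0$. Coloring by degrees, we regard $\cX$ as a subset of $\cP$.

\begin{lem}\label{lem:support}
An order automorphism of $\cP$ takes any two elements with equal supports to elements with equal supports.
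\end{lem}

\begin{proof}
Say that $Y$ and $Y'$ \emph{meet} if they have a nonzero common lower bound in $\cP$. In this case their supports intersect. Conversely, take the color-preserving coupling that is a normalized product measure on each $\Om_i\times\Om'_i$. The product $YY'$ belongs to $\cP$, it is a common lower bound of $Y$ and $Y'$, and its support is $\supp Y\cap\supp Y'$. Thus, two elements meet exactly when their supports intersect.

For any $i,j$, the graphon equal to a small positive constant on $(\Om_i\times\Om_j)\cup(\Om_j\times\Om_i)$ and to zero elsewhere belongs to $\cP$. Hence $\supp Y=\supp Y'$ if and only if $Y$ and $Y'$ meet the same elements of $\cP$. This condition involves only the order.
\end{proof}

\begin{lem}\label{lem:unique}
A point $Z\in\cX$ is a block graphon if and only if no other point of $\cX$ has the same support.
\end{lem}

\begin{proof}
Let $Z$ be a block graphon, and let $Z'\in\cX$ have the same support. Then $Z'\le Z$ in any color-preserving coupling. Both densities equal $\sum\alpha_is_i$, so $Z'=Z$.

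Conversely, suppose that $Z$ is determined in $\cX$ by its support. Averaging over the blocks changes neither the degrees nor the support. Therefore, $Z$ has a representative on $[0,1]$ that is constant on the blocks. Assume that its value on $\Om_i\times\Om_j$ lies in $(0,1)$. For each $l$, let $\psi_l$ equal $1$ on one half of $\Om_l$, $-1$ on the other half, and $0$ elsewhere. For small $\e>0$ the graphon
$$
Z(x,y)+\e\bigl(\psi_i(x)\psi_j(y)+\psi_j(x)\psi_i(y)\bigr)
$$
belongs to $\cX$ and has the same support as $Z$. The integral of its square is larger than $\int Z^2$, so it is a different point, a contradiction.
\end{proof}

\subsection{Cores}
We now express the order of $\cP$ in terms of the cut order and degree distributions.

\begin{constr}
Fix $a>0$ with $10a<\min_is_i$. Consider the graphons $W\in\cW$ such that $J_i=\{d_W=as_i\}$ has measure $a\alpha_i$ for each $i$, and $d_W\le10a^2$ on the complement $R$ of $J=\bigcup_iJ_i$. All degrees on $R$ are then smaller than all degrees on $J$. The \emph{core} of $W$ is its restriction to $J\times J$, with the measure divided by $a$ and with the colors $J_i$. Clearly, $\core W\in\cP$. We distinguish two families of such graphons:
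\begin{itemize}
\item $W\in\cF_0$ if $d_W\le2a^2$ on $R$ and $|R\cap\{d_W>0\}|\le1/2$;
\item $W\in\cF_1$ if $d_W\ge8a^2$ on $R$.
\end{itemize}
Both families are defined by conditions on the degree distribution, so they are $\Gamma$-invariant.
\end{constr}

\begin{lem}\label{lem:realize}
Each $Y\in\cP$ is the core of an element of $\cF_0$, and also of an element of $\cF_1$.
\end{lem}

\begin{proof}
Let $J=\bigcup J_i$ be the colored space of $Y$ with the measure multiplied by $a$. Add an interval $R$ of length $1-a$, and choose $R_0\subset R$ with $|R_0|=1/2$. Put $W=Y$ on $J\times J$,
$$
W(x,y)=W(y,x)=2a\bigl(s_i-d_Y(x)\bigr)\quad\text{for }x\in J_i,\ y\in R_0,
$$
and $W=0$ elsewhere. Here $d_Y$ refers to the original probability measure. Then $d_W=as_i$ on $J_i$, $d_W\le2a^2$ on $R_0$, and $d_W=0$ on $R\setminus R_0$. So $W\in\cF_0$ and $\core W=Y$. Changing the value on $R\times R$ to $8a^2/(1-a)$ gives an element of $\cF_1$ with the same core.
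\end{proof}

\begin{prop}\label{prop:core}
Let $U\in\cF_0$ and $W\in\cF_1$. Then $U\preceq W$ if and only if $\core W\sqsubseteq\core U$.
\end{prop}

\begin{proof}
Suppose that $U\preceq W$, and take a coupling satisfying~\eqref{eq:cross}. Since $d_U\le d_W$, we have $\{d_U\ge as_i\}\subset\{d_W\ge as_i\}$ for each $i$. These two sets have equal measures, so they coincide. Hence the sets $J_i$ are the same for $U$ and $W$, and $d_U=d_W$ on $J$. By Proposition~\ref{prop:order}, $W\le U$ on $J\times J$. Thus, $\core W\sqsubseteq\core U$.

Conversely, suppose that $\core W\sqsubseteq\core U$. Couple the parts $J$ of the two spaces, preserving colors, so that $W\le U$ on $J\times J$. Then $d_U=d_W$ on $J$. Next,
$$
\int_RW[y,J]\,dy\le\int_Jd_W\le a^2,
$$
so the set of $y\in R$ with $W[y,J]>4a^2$ has measure at most $1/4$. At all other points of $R$ we have $W[y,R]\ge4a^2$, and these points form a set of measure at least $3/4-a>1/2$. Hence the parts $R$ can be coupled so that $W[y,R]\ge4a^2$ wherever $d_U(y)>0$. As $d_U\le2a^2$ on $R$, Corollary~\ref{cor:compare} gives $U\preceq W$.
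\end{proof}

\begin{thm}\label{thm:block}
Every $g\in\Gamma$ takes each block graphon in $\cX$ to a block graphon in $\cX$.
\end{thm}

\begin{proof}
Let $U,U'\in\cF_0$. By Lemma~\ref{lem:realize} and Proposition~\ref{prop:core}, the relation $\core U\sqsubseteq\core U'$ is equivalent to the condition
$$
U\preceq W\ \Longrightarrow\ U'\preceq W\qquad\text{for all }W\in\cF_1.
$$
This condition is $\Gamma$-invariant. Since $\core\colon\cF_0\to\cP$ is surjective, for each $f\in\Gamma$ the rule $\core U\mapsto\core f(U)$ is a well-defined order automorphism of $\cP$.

By Theorem~\ref{thm:lift}, we can choose $f$ with $f\circ\iota_a=\iota_a\circ g$. For $Z\in\cX$ the graphon $\iota_aZ$ belongs to $\cF_0$ and has core $Z$. So the automorphism defined by $f$ coincides with $g$ on $\cX$. By Lemma~\ref{lem:support}, both $g$ and $g^{-1}$ preserve equality of supports on $\cX$. The assertion now follows from Lemma~\ref{lem:unique}.
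\end{proof}

\section{Completion of the Proof of the Main Theorem}

\subsection{Isometries of $\cW$}
Consider a simple graph with vertices $1,\dots,k$ and positive vertex weights $\alpha_i$ with sum $1$. Its adjacency matrix, together with these weights, is a point of $\cW$. Let $N_i$ be the set of neighbors of $i$. We say that the weighted graph is \emph{in general position} if the sets $N_i$ are nonempty and pairwise distinct, and different sets of vertices have different total weights.

\begin{lem}\label{lem:dense}
The weighted graphs in general position are dense in $\cW$.
\end{lem}

\begin{proof}
By Theorem~\ref{thm:known}(1), it suffices to approximate a finite simple graph. Add a vertex of small weight adjacent to all the others, and normalize the weights. Then merge vertices with equal neighborhoods, adding their weights. The merging does not change the point of $\cW$, and it makes the neighborhoods distinct. Finally, a small perturbation of the weights avoids the finitely many hyperplanes on which two different sets have equal total weights.
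\end{proof}

Let $Z$ be a weighted graph in general position, and let $g\in\Gamma$. The degrees $s_i=\sum_{j\in N_i}\alpha_j$ are positive and pairwise distinct, and $Z$ is a block graphon in the corresponding set $\cX$. By Theorem~\ref{thm:block}, $gZ$ is a block graphon in the same $\cX$. Let $N'_i$ be the set of $j$ such that $gZ=1$ on the block $(i,j)$. Then
$$
\sum_{j\in N'_i}\alpha_j=s_i=\sum_{j\in N_i}\alpha_j.
$$
Hence $N'_i=N_i$ for every $i$, i.e., $gZ=Z$. By Lemma~\ref{lem:dense}, $g$ is the identity.

So $\Gamma$ is trivial, and the only isometries of $\cW$ are the identity and $\kappa$. Since $\cW$ is compact, each of its distance-preserving self-mappings is an isometry. This proves Part~(1).

\begin{cor}\label{cor:finite}
For every $\e>0$ there are $\eta>0$ and $n_0$ with the following property. Let $n\ge n_0$, and let $\Phi$ map the set of simple graphs on $n$ vertices into itself, changing each cut distance by at most $\eta$. Then either $\dc(\Phi G,G)\le\e$ for all $G$, or $\dc(\Phi G,\overline G)\le\e$ for all $G$, where $\overline G$ is the complement of $G$.
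\end{cor}

\begin{proof}
The graphs on $n$ vertices form an $\e_n$-net in $\cW$ with $\e_n\to0$. To see this, choose a finite net consisting of graphs, and replace the vertices of each of them by independent sets of almost equal sizes.

If the statement fails for some $\e$, then there are counterexamples with $n\to\infty$ and $\eta\to0$. Extend them to $\cW$ by choosing for each point a nearest graph on $n$ vertices. The extended mappings change distances by at most $\eta+2\e_n\to0$. By the Arzel\`a--Ascoli diagonal argument, a subsequence converges uniformly to a distance-preserving mapping, i.e., to the identity or to $\kappa$. Since $\dc(\kappa G,\overline G)\le1/n$, this is a contradiction.
\end{proof}

\subsection{Isometries of $\cW_\infty$}\label{sec:infty}
The first step is the triangle argument used in~\cite[Section~3.1]{IT} for the one-point metric space.

\begin{lem}\label{lem:zero}
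Every isometry of $\cW_\infty$ fixes $0$.
\end{lem}

\begin{proof}
We show that $0$ is the only point $X$ such that
$$
\dc(U,W)\le\max\bigl\{\dc(U,X),\dc(X,W)\bigr\}\quad\text{for all }U,W\in\cW_\infty.
$$
For $X=0$ this follows from $-t(W)\le(U-W)[A,B]\le t(U)$. For $X\ne0$ take $U=0$, and let $W$ be the disjoint union of two copies of $X$. Then $\dc(U,W)=2t(X)$, while $\dc(U,X)=\dc(X,W)=t(X)$.
\end{proof}

\begin{lem}\label{lem:cliques}
Every isometry of $\cW_\infty$ fixes all cliques.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:zero}, the isometries preserve $t$ and $\preceq$. So it suffices to show that $K_a$ is the only point $X$ of density $a^2$ with the following property:
\begin{equation}\label{eq:clique}
\text{if }U\preceq X,\ W\preceq X,\text{ and }t(U)=t(W)=p,\text{ then }\dc(U,W)\le p-p^2/a^2.
\end{equation}
The clique has this property by Proposition~\ref{prop:below}, Lemma~\ref{lem:far}(1), and~\eqref{eq:scale}.

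Let $X\ne K_a$ have density $a^2$, and represent it on $[0,\infty)$. Then $|\{d_X>0\}|>a$. Hence there are $\eta>0$ and a set $S$ of finite measure $b>a$ such that $d_X\ge\eta$ on $S$. Let $W$ equal $p/b^2$ on $S\times S$ and zero elsewhere. Let $U$ be the clique on a subset of $S$ of measure $\sqrt p$. For small $p>0$ the degrees of $U$ and $W$ are at most $\eta/2$, so $U\preceq X$ and $W\preceq X$ by Corollary~\ref{cor:compare}. These graphons are the images under $\iota_b$ of a clique and a constant, both of density $p/b^2$. By Lemma~\ref{lem:far}(1) and~\eqref{eq:scale},
$$
\dc(U,W)=p-p^2/b^2>p-p^2/a^2.
$$
Thus, \eqref{eq:clique} fails for $X$.
\end{proof}

Let $f$ be an isometry of $\cW_\infty$. By Lemmas~\ref{lem:zero} and~\ref{lem:cliques} and Proposition~\ref{prop:below}, it maps each $\iota_a\cW$, $a>0$, onto itself and fixes $0$. By Part~(1) and~\eqref{eq:scale}, it is the identity on $\iota_a\cW$. The union of these subspaces is dense in $\cW_\infty$, because a graphon on $[0,\infty)$ is the $L^1$-limit of its restrictions to $[0,a]^2$. Hence $f$ is the identity, and Part~(2) is proved.

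\begin{rk}
Surjectivity is necessary in Part~(2). Multiplying the measure by $2$ and the graphon by $1/4$ preserves all distances in $\cW_\infty$, and the image of this mapping contains no cliques.
\end{rk}

\end{document}
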